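\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\ttau}{\widetilde{\tau}}
\newcommand{\tmax}{T_{\max}}

\title[The Average Random Access Expectation: A Short Proof]{A Short Proof of the Average Random Access Identity for DNA Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the random access coverage depth problem for DNA storage, $k$ information strands are linearly encoded into $n$ strands, which are then read uniformly at random until a requested strand can be decoded. Gruica, Bar-Lev, Ravagnani, and Yaakobi proved that the expected recovery times of the $n$ encoded strands add up to $kn$ for every code. We give a proof that consists of a single count: exactly $k$ reads bring new information, and a read does so precisely when the strand it returns had not yet been recovered. Applied to one strand at a time, the same count shows that the expected recovery time of a strand is $n$ times the probability that it belongs to a random greedy basis. Several known results on recovery balanced codes, including their closure under duality, follow in a few lines each.
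\end{abstract}

\maketitle

\section{Introduction}

Synthetic DNA is an attractive medium for archival data because it is dense and long-lived. The data is written on short strands, which are kept together in an unordered pool, and it is retrieved by sequencing strands taken at random from that pool; see e.g.~\cite{organick}. Sequencing is slow and expensive, so it matters how many reads a user needs before decoding can succeed.

Bar-Lev, Sabary, Gabrys, and Yaakobi~\cite{cover} formalized this question as the \emph{coverage depth problem}. In its random access version, $k$ information strands are encoded into $n$ strands and the user asks for only one information strand. They found that this takes $k$ reads in expectation both without coding and with a systematic MDS code, while certain other codes need fewer. Constructions, bounds, and methods for computing the expectation have since been developed in~\cite{first,wang,cao}, among other works.

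The subject of this paper is the theorem of Gruica, Bar-Lev, Ravagnani, and Yaakobi~\cite[Theorem~1]{gbry} that explains why the value $k$ keeps appearing: for every linear code, the expected recovery time, averaged over the $n$ \emph{encoded} strands, equals $k$. It follows that a systematic code can improve on uncoded storage only by treating its strands unequally. The proof in~\cite{gbry} cuts the reading process into $k$ phases, one for each dimension of the span of the reads. It tracks the length of each phase and the number of strands recovered at its end, rearranges the resulting double sum, and conditions on the past to make each phase length geometric. This is the most direct earlier proof that we know, and it is the closest to ours. We show that the phases can be dispensed with. The average in question is the expected number of reads that enlarge the span, and there are always $k$ of those.

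The underlying principle, that increments of rank add up to the total rank, is classical. It is behind the area theorem for erasure channels of Ashikhmin, Kramer, and ten Brink~\cite{area} and the efficiency of the Shapley value~\cite{shapley}. The theorem can also be deduced from either of these, once recovery times have been converted into integrals or weighted counts of subsets. An analogue for matroids sampled without replacement was proved by Lavee and Linial~\cite{cycle} using M\"obius inversion. Bar-Lev, Elishco, and Gabrys~\cite{pi4} relate recovery to rank increments in order to bound the random access expectation of sparse random ensembles. Our contribution is to apply the principle to the reads themselves, so that no formula for the individual expectations is needed. The way we use the independence of the next read is borrowed from the standard proof of Wald's identity~\cite{wald}.

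Section~\ref{sec:problem} fixes the model. Section~\ref{sec:average} contains the proof, which relies on no earlier result. In Section~\ref{sec:balanced} we apply the same count to a single strand and obtain short proofs of several results of~\cite{gbry} and~\cite{blms} on recovery balanced codes. Section~\ref{sec:discussion} closes with two questions.

\section{Problem Statement}\label{sec:problem}

Let $n\ge1$ and $0\le k\le n$ be integers, let $q$ be a prime power, and write $[n]=\{1,\dots,n\}$. We fix a code $\mC\subseteq\F_q^n$ of dimension $k$ and a generator matrix $G\in\F_q^{k\times n}$ of $\mC$, with columns $g_1,\dots,g_n$. Zero columns and repeated columns are allowed. Angle brackets denote the $\F_q$-span, and the span of the empty set is $\{0\}$.

An information vector $x\in\F_q^k$ is stored as $xG$, so the $j$-th encoded strand is $xg_j$. A collection of reads determines the symbol $xv$ exactly when $v$ is in the span of the corresponding columns. We may therefore speak of drawing columns instead of reading strands. Let $d_1,d_2,\dots$ be independent and uniformly distributed on $[n]$, and let
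\[
V_r=\langle g_{d_1},\dots,g_{d_r}\rangle \qquad (r\ge0)
\]
be the span of the first $r$ draws. With probability one every column is eventually drawn, since a given column is missed by the first $r$ draws with probability $(1-1/n)^r$, which tends to $0$.

\begin{prob}[\textbf{Random access coverage depth}~\cite{cover,gbry}]
Suppose $k\ge1$. For $i\in[k]$, let $\tau_i(G)$ be the least $r$ such that $V_r$ contains the $i$-th standard basis vector. Determine $\E[\tau_i(G)]$, and find matrices for which $\tmax(G)=\max_{i\in[k]}\E[\tau_i(G)]$ is small.
\end{prob}

The approach of~\cite{gbry} is to ask the same question about the encoded strands.

\begin{notation}
For $i\in[n]$, let $\ttau_i(G)=\min\{r\ge0 : g_i\in V_r\}$. In particular, $\ttau_i(G)=0$ if $g_i=0$.
\end{notation}

If $G$ is systematic, meaning that it begins with the $k\times k$ identity matrix, then $\ttau_i(G)=\tau_i(G)$ for $i\in[k]$. Invertible row operations preserve linear relations among columns, so $\ttau_i(G)$ depends only on $\mC$. Since the spaces $V_r$ are nested, $\ttau_i(G)>r$ if and only if $g_i\notin V_r$. The tail-sum formula for the expectation thus reads
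\begin{equation}\label{eq:tail}
\E[\ttau_i(G)]=\sum_{r\ge0}\Pr[g_i\notin V_r].
\end{equation}

\section{The Average Random Access Expectation}\label{sec:average}

In this section we prove the main result.

\begin{theorem}[{\cite[Theorem~1]{gbry}}]\label{thm:main}
For every code $\mC\subseteq\F_q^n$ of dimension $k$ and every generator matrix $G$ of $\mC$,
\[
\sum_{i=1}^n\E[\ttau_i(G)]=kn.
\]
\end{theorem}

Call draw $r+1$ \textbf{useful} if $g_{d_{r+1}}\notin V_r$. A small example shows how this notion enters.

\begin{example}\label{ex:small}
Let
\[
G=\begin{pmatrix}1&0&1&1\\0&1&1&0\end{pmatrix}\in\F_2^{2\times4}.
\]
After $r\ge1$ draws, each of $g_1,g_4$ is still unrecovered with probability $2\cdot4^{-r}$, and each of $g_2,g_3$ with probability $2^{-r}+4^{-r}$. By~\eqref{eq:tail}, the four expectations are $\frac53,\frac73,\frac73,\frac53$, with sum $8$. The average of the four probabilities is $\frac12\cdot2^{-r}+\frac32\cdot4^{-r}$, and this is the probability that draw $r+1$ is useful. Its sum over $r\ge1$ is $1$, as it must be: the first draw is useful, and exactly one later draw is.
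\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A useful draw raises the dimension of the span by one, and any other draw leaves the span unchanged. Almost surely all columns get drawn, so there are exactly $k$ useful draws. Taking the expectation of their number, and using that $d_{r+1}$ is uniform and independent of $V_r$, we get
\begin{equation}\label{eq:count}
k=\sum_{r\ge0}\Pr[g_{d_{r+1}}\notin V_r]
=\sum_{r\ge0}\frac1n\sum_{i=1}^n\Pr[g_i\notin V_r]
=\frac1n\sum_{i=1}^n\E[\ttau_i(G)].
\end{equation}
The last step is~\eqref{eq:tail}. All terms are nonnegative, so sums and expectations may be interchanged.
\end{proof}

\begin{remark}\label{rem:general}
The proof applies word for word to any matroid of rank $k$ on $[n]$, with closure in place of span and rank in place of dimension. Uniform sampling is not essential either. If column $i$ is drawn with probability $p_i>0$, then the weight $1/n$ in~\eqref{eq:count} becomes $p_i$, and we obtain $\sum_{i=1}^n p_i\,\E[\ttau_i(G)]=k$.
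\end{remark}

Theorem~\ref{thm:main} determines all the expectations whenever they coincide.

\begin{definition}[{\cite[Definition~2]{gbry}}]
The code $\mC$ is \textbf{recovery balanced} if $\E[\ttau_i(G)]$ is the same for all $i\in[n]$.
\end{definition}

\begin{corollary}[{\cite[Corollary~2]{gbry}}]
If $\mC$ is recovery balanced, then $\E[\ttau_i(G)]=k$ for all $i\in[n]$. If moreover $k\ge1$ and $G$ is systematic, then $\tmax(G)=k$.
\end{corollary}

\section{Recovery Balanced Codes and Greedy Bases}\label{sec:balanced}

This section is not needed for Theorem~\ref{thm:main}. It shows that counting useful draws also shortens the proofs of the results that surround the theorem.

\subsection{The expectation of a single strand}

Write $j\prec i$ if index $j$ first appears before index $i$ in the sequence $d_1,d_2,\dots$. By symmetry, $\prec$ is a uniformly random linear order on $[n]$. Only the first appearance of an index can be useful, so the indices of the useful draws form the set
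\[
B(G)=\{i\in[n] : g_i\notin\langle g_j : j\prec i\rangle\}.
\]
It has $k$ elements, and we call it the \textbf{greedy basis}.

\begin{proposition}\label{prop:single}
For all $i\in[n]$ we have $\E[\ttau_i(G)]=n\Pr[i\in B(G)]$. In particular, $\mC$ is recovery balanced if and only if every index belongs to the greedy basis with probability $k/n$.
\end{proposition}

\begin{proof}
At most one useful draw has index $i$. Hence, by independence and~\eqref{eq:tail},
\[
\Pr[i\in B(G)]=\sum_{r\ge0}\Pr[g_i\notin V_r,\ d_{r+1}=i]
=\frac1n\sum_{r\ge0}\Pr[g_i\notin V_r]=\frac1n\,\E[\ttau_i(G)].
\]
The second assertion follows because these $n$ probabilities add up to $k$.
\end{proof}

For the matrix of Example~\ref{ex:small}, index $1$ is in the greedy basis when it comes first, or comes second after $2$ or $3$. This has probability $\frac14+\frac16=\frac5{12}$, which gives the value $\frac53$ again.

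\begin{remark}
Let $\nu_i(s)$ be the number of $s$-subsets $S\subseteq[n]\setminus\{i\}$ with $g_i\notin\langle g_j:j\in S\rangle$. The number $s$ of predecessors of $i$ is uniform on $\{0,\dots,n-1\}$, and given $s$ they form a uniform $s$-subset of $[n]\setminus\{i\}$. Proposition~\ref{prop:single} therefore gives
\[
\E[\ttau_i(G)]=\sum_{s=0}^{n-1}\frac{\nu_i(s)}{\binom{n-1}{s}}.
\]
This is a form of the known formula in~\cite[Lemma~1]{gbry} and~\cite[Lemma~2]{blms}. It identifies $\E[\ttau_i(G)]/n$ with the Shapley value of $i$ for the rank function. Its derivation is valid for any matroid, and averaging it over $i$ with Remark~\ref{rem:general} recovers the identity of Lavee and Linial~\cite[Theorem~4.2]{cycle}.
\end{remark}

\subsection{Duals and products}

It was conjectured in~\cite[Conjecture~1]{gbry} that duality preserves recovery balance. Bar-Lev, L\'opez, Matthews, and Salizzoni~\cite[Theorems~1 and~2]{blms} proved this through a coordinatewise identity, and they also record an independent pseudonymous proof. With Proposition~\ref{prop:single}, their identity comes from reversing the order. The fact about span and duality that we use is standard; see~\cite[Lemma~1]{blms}.

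\begin{corollary}[\cite{blms}]\label{cor:dual}
Let $H$ be a generator matrix of $\mC^\perp$. Then $\E[\ttau_i(G)]+\E[\ttau_i(H)]=n$ for all $i\in[n]$. In particular, $\mC$ is recovery balanced if and only if $\mC^\perp$ is.
\end{corollary}

\begin{proof}
Let $h_1,\dots,h_n$ be the columns of $H$. We have $i\in B(G)$ if and only if some linear form vanishes on all $g_j$ with $j\prec i$ but not on $g_i$. Equivalently, some $c\in\mC$ has $c_i\ne0$ and $c_j=0$ for all $j\prec i$. Since $\mC=\{c:\sum_j c_jh_j=0\}$, this says that $h_i\in\langle h_j : i\prec j\rangle$. The reverse of $\prec$ is again uniformly random, so $\Pr[i\in B(G)]=\Pr[i\notin B(H)]$. Now apply Proposition~\ref{prop:single}.
\end{proof}

The ``if'' direction of the next statement is~\cite[Proposition~5]{gbry} for two factors.

\begin{corollary}
The Cartesian product $\mC_1\times\mC_2$ is recovery balanced if and only if $\mC_1$ and $\mC_2$ are recovery balanced and have the same rate.
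\end{corollary}

\begin{proof}
Take a block diagonal generator matrix. Whether an index is in the greedy basis depends only on the order induced on its own block, and that order is uniformly random. So each index has the same probability of being in the greedy basis as it has in its own factor. By Proposition~\ref{prop:single}, these probabilities are constant on a block exactly when that factor is recovery balanced, and the constant is then its rate.
\end{proof}

\subsection{Three families of codes}

In~\cite[Propositions~1--3]{gbry}, the following result is obtained by enumerating recovery sets, with M\"obius inversion on the subspace lattice for the last two families.

\begin{corollary}[\cite{gbry}]
MDS codes, simplex codes, and Hamming codes over $\F_q$ are recovery balanced.
\end{corollary}

\begin{proof}
For an MDS code, $B(G)$ consists of the first $k$ indices in the order $\prec$, so it contains each index with probability $k/n$.

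For a simplex code, the columns represent each one-dimensional subspace of $\F_q^k$ exactly once. Given $i,j\in[n]$, choose an invertible linear map sending $g_i$ to $g_j$. It permutes these subspaces, and so induces a permutation $\sigma$ of $[n]$ that preserves linear dependence and has $\sigma(i)=j$. Relabeling $\prec$ by $\sigma$ preserves its distribution and replaces $B(G)$ by $\sigma(B(G))$. Thus $\Pr[i\in B(G)]=\Pr[j\in B(G)]$.

In both cases Proposition~\ref{prop:single} applies. Hamming codes are the duals of simplex codes, so Corollary~\ref{cor:dual} completes the proof.
\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

We proved that the average random access expectation equals $k$ by identifying it with the expected number of useful draws. The greedy basis interpretation suggests two questions that we leave open.
\begin{itemize}
\item The criterion in Proposition~\ref{prop:single} is necessary and sufficient for recovery balance, but it involves all $n!$ orders. For which families of codes can it be replaced by a structural condition that is easy to test?
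\item For a systematic matrix, minimizing $\tmax(G)$ means making each of the $k$ systematic columns unlikely to enter the greedy basis. Can this formulation improve the known lower bounds on $\tmax(G)$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{organick}
L.~Organick et al., ``Random access in large-scale DNA data storage,'' \emph{Nature Biotechnology}, vol.~36, pp.~242--248, 2018.

\bibitem{cover}
D.~Bar-Lev, O.~Sabary, R.~Gabrys, and E.~Yaakobi, ``Cover your bases: How to minimize the sequencing coverage in DNA storage systems,'' \emph{IEEE Transactions on Information Theory}, vol.~71, no.~1, 2025.

\bibitem{first}
A.~Boruchovsky, O.~Elishco, R.~Gabrys, A.~Gruica, I.~Tamo, and E.~Yaakobi, ``Making it to first: The random access problem in DNA storage,'' arXiv:2501.12274, 2025.

\bibitem{wang}
C.~Wang and E.~Yaakobi, ``Random access in DNA storage: Algorithms, constructions, and bounds,'' arXiv:2601.07053, 2026.

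\bibitem{cao}
J.~Cao and H.~M. Kiah, ``Analytic combinatorial method for coded coupon collection,'' arXiv:2611.41171, 2026.

\bibitem{gbry}
A.~Gruica, D.~Bar-Lev, A.~Ravagnani, and E.~Yaakobi, ``A combinatorial perspective on random access efficiency for DNA storage,'' arXiv:2401.15722, 2024.

\bibitem{area}
A.~Ashikhmin, G.~Kramer, and S.~ten Brink, ``Extrinsic information transfer functions: Model and erasure channel properties,'' \emph{IEEE Transactions on Information Theory}, vol.~50, no.~11, pp.~2657--2673, 2004.

\bibitem{shapley}
L.~S. Shapley, ``A value for $n$-person games,'' in \emph{Contributions to the Theory of Games II}, pp.~307--317, Princeton University Press, 1953.

\bibitem{cycle}
N.~Lavee and N.~Linial, ``Time to cycle,'' arXiv:2512.12852, 2025.

\bibitem{pi4}
D.~Bar-Lev, O.~Elishco, and R.~Gabrys, ``A $\pi/4$ lower bound for random access in symmetric linear ensembles under optimal decoding,'' arXiv:2610.38446, 2026.

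\bibitem{wald}
A.~Wald, ``On cumulative sums of random variables,'' \emph{Annals of Mathematical Statistics}, vol.~15, no.~3, pp.~283--296, 1944.

\bibitem{blms}
D.~Bar-Lev, H.~H. L\'opez, G.~L. Matthews, and F.~Salizzoni, ``A matroidal framework for random access in linear codes,'' arXiv:2610.28820, 2026.

\end{thebibliography}

\end{document}
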